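\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}} \newcommand{\GL}{\mathrm{GL}} \newcommand{\GaL}{\mathrm{\Gamma L}}
\newcommand{\SL}{\mathrm{SL}} \newcommand{\SO}{\mathrm{SO}} \newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}} \newcommand{\PSp}{\mathrm{PSp}} \newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\G}{\mathrm{G}} \newcommand{\F}{\mathrm{F}} \newcommand{\tr}{\mathrm{tr}}
\newcommand{\bbF}{\mathbb{F}} \newcommand{\bbP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}} \newcommand{\bB}{\mathbf{B}} \newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}} \newcommand{\bH}{\mathbf{H}} \newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}} \newcommand{\bN}{\mathbf{N}} \newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}} \newcommand{\bX}{\mathbf{X}} \newcommand{\bZ}{\mathbf{Z}}
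\newcommand{\cA}{\mathcal{A}} \newcommand{\cC}{\mathcal{C}} \newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}} \newcommand{\cP}{\mathcal{P}} \newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Factorizations and near-factorizations]{Factorizations and near-factorizations of almost simple orthogonal groups in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the classification of the factorizations of almost simple groups with socle $\Omega_{2m+1}(q)$ in two ways. First, we determine all factorizations, by arbitrary subgroups, over every infinite locally finite field of odd characteristic. Secondly, for fixed $m$, fixed $0<\delta<1/2$ and large $q$, we determine the pairs of nonsolvable subgroups whose double cosets all have density at least $q^{-\delta}$. Neither local finiteness nor the exponent $1/2$ can be relaxed.
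\end{abstract}

\maketitle

\section{Introduction}

Subgroups $H$ and $K$ of a group $G$ give a \emph{factorization} $G=HK$ when they have just one double coset, and they are then its \emph{factors}. The basic case is that of an \emph{almost simple} group, where $L\leqslant G\leqslant\Aut(L)$ for a nonabelian simple \emph{socle} $L$ and neither factor contains $L$.

For finite groups this case is settled. The exceptional groups were treated by Hering, Liebeck and Saxl~\cite{HLS}, the maximal factorizations by Liebeck, Praeger and Saxl~\cite{LPS}, and solvable factors in~\cite{LX,BL,FLLWXZ}. Li, Wang and Xia~\cite[Theorem~1.2]{LWX} determined the factorizations with nonsolvable factors for $L=\Omega_{2m+1}(q)$, and the whole classification was completed by Guralnick, Li, Wang and Xia~\cite{GLWX}. Over algebraically closed fields, Liebeck, Saxl and Seitz~\cite{LSS} classified the factorizations whose factors are maximal closed connected subgroups. The finite results depend on the fact that $|G|$ divides $|H||K|$, which is lost in both parts of the following problem.

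\begin{problem}
For orthogonal groups in odd dimension, classify the factorizations by arbitrary subgroups over infinite fields, and the pairs of subgroups with only large double cosets over finite fields.
\end{problem}

Let $F$ be a locally finite field of odd characteristic $p$, let $(V,Q)$ be a nondegenerate quadratic space of dimension $2m+1$ over $F$, and let $L=\Omega(V)$. A nonsingular vector $v$ has \emph{plus type} if $v^\perp$ is hyperbolic and \emph{minus type} otherwise, and accordingly $L_v=\Omega^\pm_{2m}(F)$. Let $U$ be a maximal totally singular subspace and $R$ the unipotent radical of its stabilizer. Once $v$ is fixed, a tilde denotes the preimage of a subgroup of $\Aut(L)$ in the group of semi-isometries of the form $Q/Q(v)$, which is a double cover of $\Aut(L)$. We say that $(H,K)$ \emph{normally contains} $(X,Y)$ if $X\trianglelefteq H$ and $Y\trianglelefteq K$.

\begin{theorem}\label{ThmInfinite}
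Let $F$ be an infinite locally finite field of odd characteristic, let $G$ be almost simple with socle $L=\Omega_{2m+1}(F)$, where $m\geqslant3$, and let $H$ and $K$ be subgroups of $G$ not containing $L$. Then $G=HK$ if and only if, up to interchanging $H$ and $K$, one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $G/L=(HL/L)(KL/L)$ and $(H,K)$ normally contains a pair in Table~$\ref{Tab}$, where Rows~$5$ and~$6$ are allowed only if $F$ has no extension of degree $3$.
\item For some $U$ and some $v$ of minus type, $R\trianglelefteq H$ and $L_v\trianglelefteq K$; the group $\widetilde H$ induces on $V/U^\perp$ a subgroup of $\GaL_1(E)$, where $[E:F]=m$, that is transitive on nonzero vectors; and $\widetilde G=L\widetilde H_v\widetilde K_v$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ThmFinite}
Let $m\geqslant3$ and $0<\delta<1/2$. There is $q_0=q_0(m,\delta)$ such that the following holds for all odd $q\geqslant q_0$. Let $G$ be almost simple with socle $L=\Omega_{2m+1}(q)$, and let $H$ and $K$ be nonsolvable subgroups of $G$ not containing $L$. Then
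\begin{equation}\label{EqnLarge}
|HgK|\geqslant q^{-\delta}|G|\quad\text{for all }g\in G
\end{equation}
if and only if, up to interchanging $H$ and $K$, the pair $(H,K)$ normally contains a pair in one of the six rows of Table~$\ref{Tab}$ with $F=\bbF_q$. In that case $L$ meets at most three double cosets.

If solvable subgroups are allowed, any further pair satisfying~\eqref{EqnLarge} has, up to interchanging, $R\trianglelefteq H$, $(H\cap L)/R\leqslant\GaL_1(q^m)$ and $\Omega_{2m}^-(q)\trianglelefteq K$.
\end{theorem}

\begin{table}[htbp]
\caption{The pairs $(X,Y)$ in $\Omega_{2m+1}(F)$}\label{Tab}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Row & $m$ & $X$ & $Y$ & $p$ & Lemma\\
\hline
1 & $a[E:F]$, $a\geqslant2$ & $R{:}\SL_a(E)$, $R{:}\Sp_a(E)$ & $\Omega_{2m}^-(F)$ & & \ref{LemRow1}\\
\hline
2 & $3$ & $\Omega_6^+(F)$, $\Omega_6^-(F)$, $\Omega_5(F)$, & $\G_2(F)$ & & \ref{LemRow2}\\
 & & $F^5{:}\Omega_5(F)$, $F^4{:}\Omega_4^-(F)$ & & & \\
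\hline
3 & $3$ & $\SU_3(F)$, ${}^2\G_2(F)$ & $\Omega_6^+(F)$ & $3$ & \ref{LemRow3}\\
4 & $3$, $6$, $12$ & $\SL_3(F)$, $\PSp_6(F)$, $\F_4(F)$ & $\Omega_{2m}^-(F)$ & $3$ & \ref{LemRow3}\\
\hline
5 & $3$ & $\SU_3(F)$, ${}^2\G_2(F)$ & $\Omega_6^-(F)$ & $3$ & \ref{LemRow3}\\
6 & $3$, $6$, $12$ & $\SL_3(F)$, $\PSp_6(F)$, $\F_4(F)$ & $\Omega_{2m}^+(F)$ & $3$ & \ref{LemRow3}\\
\hline
\end{tabular}
\end{table}

\begin{remark}
We add some comments on the theorems and the table.
\begin{enumerate}[{\rm(i)}]
\item An entry is present only when the groups in it exist over $F$. In Rows~4 and~6 the three groups correspond in order to the three values of $m$. The embeddings are described in Section~\ref{SecNotation}, and $X$ and $Y$ may be replaced independently by $\Aut(L)$-conjugates.
\item For finite $F$, Rows~1--4 are the infinite families of~\cite{LWX}. Theorem~\ref{ThmInfinite} and the finite classification together cover all locally finite fields of odd characteristic. The factors need not be closed or nonsolvable, and $G/L$ need not be periodic.
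\item Rows~5 and~6 never give factorizations over a finite field. So Theorem~\ref{ThmFinite} contains~\cite[Theorem~1.2]{LWX} for $q\geqslant q_0$, and Theorem~\ref{ThmInfinite} includes factorizations that are not unions of finite ones. Over the algebraic closure, Row~6 is known from~\cite{LSS}.
\item Theorem~\ref{ThmInfinite} fails over every field of characteristic not $2$ that is not locally finite, and Theorem~\ref{ThmFinite} fails for every $\delta>1/2$ (Lemma~\ref{LemSharp}).
\item The proof gives no explicit value of $q_0$ and does not show that $q_0$ can be chosen independently of $m$. The finite classification for small $q$ is not reproved.
\end{enumerate}
\end{remark}

Both theorems are proved by showing that the rational points of certain homogeneous spaces all lie in one open orbit of the Zariski closure of a factor. This condition is weaker than the one in~\cite{LSS}, and stronger than the existence of a dense orbit, which is studied for instance in~\cite{Brundan,Rizzoli}. The main outside tools are the theorem of Larsen and Pink~\cite{LP} and L\"ubeck's tables~\cite{Lubeck}.

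\section{Preliminaries}

We treat the two theorems together, over a field $F$ of one of two kinds.
\begin{enumerate}[{\rm(I)}]
\item $F$ is an infinite locally finite field of odd characteristic.
\item $F$ is a nonprincipal ultraproduct of finite fields of odd orders tending to infinity. Here abstract subgroups, subfields and field automorphisms are understood to be internal (that is, ultraproducts), $q=|F|$ and other cardinalities are nonstandard integers, and implied constants are standard.
\end{enumerate}
Let $p$ be the characteristic, which may be $0$ in~(II), and let $k$ be the algebraic closure. The following facts are inherited from finite fields. The field $F$ is perfect, and $\Aut(F)$ is abelian, and procyclic in~(I). Finite-dimensional division algebras over $F$ are commutative. The squares have index at most $2$ in $F^\times$, and quadratic forms are classified by dimension and discriminant. Lang's theorem holds: a homogeneous space for a connected $F$-group has $F$-points, and these form one orbit if the stabilizers are connected. In particular, connected $F$-groups have Borel subgroups over $F$.

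Groups act on the right. Let $\bA$ be a linear algebraic group acting transitively on an irreducible variety $\bZ$, all over the prime field. Then $\bA(F)\rtimes\Aut(F)$ acts on $\bZ(F)$ and permutes the closed $F$-subgroups of $\bA$. The image of an element in $\Aut(F)$ is its \emph{field part}. For a subgroup $D$ we put $D_0=D\cap\bA(F)$, and the bold letter $\bD$ denotes the identity component of the Zariski closure of $D_0$.

In setting~(I), let $\Phi$ be the Galois group of $F$ over a sufficiently large finite subfield. Since each element and each closed subgroup is defined over a finite field, we have the following.
\begin{enumerate}[{\rm(F1)}]
\item If the field part of $\tau$ has infinite order, then a nontrivial power of $\tau$ lies in $\Phi$.
\item If $D$ is the normalizer of a closed $F$-subgroup or the centralizer of an element, then $\Phi\leqslant D$ and $D$ is a finite union of sets $\Phi\gamma D_0$.
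\end{enumerate}

We make three definitions for a nonempty subset $\cO$ of $\bZ(F)$. In setting~(I), $\cO$ is \emph{thick} if it contains the image of $F^d$ under a dominant $F$-morphism $\mathbb A^d\to\bZ$. A group $D$ is \emph{ample on} $\cO$ if $\cO$ is thick and lies in one $D$-orbit. Every nontrivial automorphism of $F$ is \emph{admissible}. In setting~(II), $\cO$ is \emph{thick} if $|\cO|\geqslant q^{\dim\bZ-\delta}$ for some real $\delta<1/2$. A group $D$ is \emph{ample on} $\cO$ if $D=D_0$ and the $D$-orbit of each point of $\cO$ is thick. The \emph{admissible} automorphisms are the maps $t\mapsto t^{|E|}$ with $E$ an infinite proper subfield.

Thick sets are dense, since in~(II) a proper closed subset has $O(q^{\dim\bZ-1})$ points. Part~(b) of the next lemma is a Schwartz--Zippel estimate of the kind used in~\cite{BGGT}.

\begin{lemma}\label{LemDense}
Let $\cO$ be thick.
\begin{enumerate}[{\rm(a)}]
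\item In setting~{\rm(I)}, for each finite $\Sigma\leqslant\Aut(F)$, the tuples $(x^\sigma)_{\sigma\in\Sigma}$ with $x\in\cO$ are dense in $\bZ^\Sigma$.
\item In setting~{\rm(II)}, for each admissible $\sigma$, the pairs $(x,x^\sigma)$ with $x\in\cO$ are dense in $\bZ^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from Artin's theorem on the algebraic independence of automorphisms of an infinite field. For~(b), Noether normalization reduces us to $\bZ=\mathbb A^d$. If $f(x,y)$ is a nonzero polynomial, then so is $f(x,x^{|E|})$, as $|E|>\deg f$. The latter has degree $O(q^{1/2})$, and hence has only $O(q^{d-1/2})$ zeros.
\end{proof}

\begin{lemma}\label{LemCommute}
Let $D$ be ample on $\cO$. Let $\bN$ be a closed $F$-subgroup of $\bA$ with no dense orbit on $\bZ$, and let $\bM=N_{\bA}(\bN)$. Suppose that $D$ and $\tau$ normalize $\bN$, that $[D,\tau]\leqslant\bN$, and that the field part $\sigma$ of $\tau$ is admissible. Then for every $x\in\cO$ the pair $(x,x\tau)$ lies in an open orbit of $\bM\bN^2$ on $\bZ^2$, where $\bM$ acts diagonally. In setting~{\rm(I)}, moreover, $|\sigma|\leqslant\dim\bA$.
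\end{lemma}

\begin{proof}
For $d\in D$ and all $i$ we have
\begin{equation}\label{EqnCommute}
d\tau^i\in\tau^id\,\bN.
\end{equation}
In setting~(II), this puts all pairs $(y,y\tau)$ with $y\in xD$ in the orbit of $(x,x\tau)$. That orbit is dense by Lemma~\ref{LemDense}, and so is open.

Now assume~(I), and fix $x_0\in\cO$. Suppose that $\sigma$ has infinite order. By Rosenlicht's theorem there is a nonconstant $\bN$-invariant rational function $f$ on $\bZ$ over $F$. As $\cO$ is thick, there is an $F$-morphism $\pi\colon\mathbb A^1\to\bZ$ with $\pi(F)\subseteq\cO$ and $f\circ\pi$ nonconstant. By~(F1), after taking a power we may assume that $\tau=\sigma$ fixes $x_0$, $f$ and $\pi$. Then~\eqref{EqnCommute} gives $x\tau\in x\bN$ for all $x\in\cO$, so $f(\pi(t))$ is fixed by $\sigma$ for all but finitely many $t\in F$. Thus the elements of $F$ have bounded degree over the fixed field of $\sigma$, a contradiction.

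So $\sigma$ has finite order $r$. Apply~(F2) to the normalizer of $\bN$, with $\Phi$ fixing the points $x_0\tau^i$ for $i<r$. Together with~\eqref{EqnCommute}, it shows that the tuples $(x,x\tau,\dots,x\tau^{r-1})$ with $x\in\cO$ lie in finitely many orbits of $\bM\bN^r$. They are dense in $\bZ^r$ by Lemma~\ref{LemDense}. Hence $r\dim\bZ\leqslant\dim\bM+r(\dim\bZ-1)$, which gives $r\leqslant\dim\bA$. Projecting to $\bZ^2$, some pair $(x,x\tau)$ lies in an open orbit. This orbit is unique and hence $D$-invariant, so by~\eqref{EqnCommute} it contains all the pairs.
\end{proof}

\begin{lemma}\label{LemOpen}
If $D$ is ample on $\cO$, then $\cO$ lies in an open orbit of $\bD$.
\end{lemma}

\begin{proof}
In setting~(II) the $D$-orbit of each point of $\cO$ is dense, and the claim follows. Assume~(I), and suppose that the closure $\bN$ of $D_0$ has no dense orbit. Lemma~\ref{LemCommute} applies to every $\tau\in D\setminus D_0$. So $D/D_0$ is a subgroup of bounded exponent in a procyclic group, and is finite. Then the dense set $\cO$ lies in finitely many $\bN$-orbits, a contradiction. Hence $\bD$ has an open orbit. This orbit is $D$-invariant and meets $\cO$, so it contains $\cO$.
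\end{proof}

If $p=3$, an irreducible group of type $A_2$, $C_3$ or $F_4$ in dimension $7$, $13$ or $25$ respectively is said to be of \emph{Jordan type}. By $\G_2$ we always mean the irreducible group in dimension $7$. For $p=3$ let $\rho$ be its special isogeny, whose square is the Frobenius map. If $\bbF_9\nsubseteq F$, then ${}^2\G_2(F)$ is the union (in setting~(II), the ultraproduct) of the fixed groups ${}^2\G_2(3^f)$ of the maps $\rho^f$. For locally finite fields, dense subgroups were first described by Hartley and Zalesskii~\cite{HZ}. We need the following form of their result.

\begin{lemma}\label{LemLP}
Let $W$ be an $F$-space, and let $\bS\leqslant\SL(W)$ be an $F$-subgroup that is $\SL(W)$, $\Sp(W)$, $\SO(W)$ with $\dim W\geqslant5$, $\G_2$, or of Jordan type. Then each dense subgroup $S\leqslant\bS(F)$ has a dense characteristic subgroup $T$ such that one of the following holds:
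\begin{enumerate}[{\rm(a)}]
\item $T=\bS(F)'$;
\item $T$ stabilizes an $E$-form of $W$ for an infinite proper subfield $E$;
\item $\bS=\SL(W)$ and $T$ preserves a nondegenerate hermitian form;
\item $\bS=\SO(W)$ and $W$ is hyperbolic of dimension $8$;
\item $p=3$, $\bS=\G_2$, and $T$ is conjugate over $k$ to ${}^2\G_2(F)$.
\end{enumerate}
In case~{\rm(b)}, take an admissible $\sigma$ fixing $E$. Then the semilinear map $\tau=1\otimes\sigma$ commutes modulo scalars with every semilinear map normalizing $T$.
\end{lemma}

\begin{proof}
We use~\cite[Theorem~0.5]{LP}. For each simple root system there is a constructible family of proper closed subgroups of the adjoint group, independent of the characteristic, with the following property. A finite subgroup contained in no member of the family lies between the fixed group of a Steinberg endomorphism and its derived group.

The group $S$ is the union of a chain, or the ultraproduct, of finite groups $S_i$. By density we may assume that the theorem applies to the image of each $S_i$ in the adjoint group. Let $\phi_i$ be the resulting endomorphism and $r_i$ its field size, so that $r_i\to\infty$. The last term $T_i$ of the derived series of $S_i$ is the image of the fixed group of $\phi_i$ in the simply connected cover, and it is absolutely irreducible. We may assume that all the $\phi_i$ have the same type. By Steinberg's theorems (see~\cite[\S5.4]{KL}), the trace field $E_i$ of $T_i$ on $W$ has order $r_i^s$. Here $s$ is the length of the orbit of the highest weight under the diagram symmetry of $\phi_i$, and $s=1$ for Ree groups.

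Let $T$ and $E$ be the unions, or ultraproducts, of the $T_i$ and $E_i$. If $E\neq F$, then $T$ is realized over $E$, giving~(b). The final assertion holds because the commutator in question is linear and centralizes $T$. Assume now that $E=F$.

Suppose that $s=1$ and $\phi_i$ is not of Ree type. Then $\phi_i$ differs from the $r_i$-power Frobenius map of $\GL(W)$ by conjugation with a linear map. This linear map centralizes $T_i$ in setting~(II), and centralizes $T_1$ for large $i$ in setting~(I). So it is scalar, and~(a) holds.

If $s>1$, then $\bS=\SL(W)$ or $\SO_8$. In the first case $T_i$ is unitary. The involutions of the $E_i$ are compatible, as they send $\tr(g)$ to $\tr(g^{-1})$, and~(c) holds. In the second case $T_i$ lies in the split group defined by $\phi_i^s$. So its invariant form is hyperbolic over $E_i$, and~(d) holds.

Finally let $\phi_i$ be of Ree type, with $r_i=3^{f_i}$. In setting~(II) we get~(e) at once. In setting~(I), conjugate so that $\phi_1=\rho^{f_1}$. Then $\phi_i$ and $\rho^{f_i}$ differ by an inner automorphism centralizing $T_1$, so they are equal, and~(e) holds.
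\end{proof}

The next lemma is an analogue of Hering's theorem~\cite{Hering}.

\begin{lemma}\label{LemHering}
Let $W=F^d$ with $d\geqslant2$, and let $S\leqslant\GaL(W)$ be ample on $\bbP^{d-1}(F)$. Then $W=E^a$ for an extension $E$ of $F$ such that $S\leqslant\GaL_a(E)$, and either $a=1$, or $a\geqslant2$ and $S$ has a normal subgroup $\SL_a(E)$ or $\Sp_a(E)$. If $a=1$ and $S$ is ample on $W\setminus\{0\}$, then $C=S\cap E^\times$ lies in no proper subfield of $E$.
\end{lemma}

\begin{proof}
Choose $E$ maximal among the subfields of $\mathrm{End}_F(W)$ that contain $F$ and are normalized by $S$. Suppose that $a\geqslant2$. Then $S$ is ample on $\bbP^{a-1}(E)$, after passing in~(II) to the subgroup $S\cap\GL_a(E)$ of index at most $d$. Form $\bS$ over $E$. By Lemma~\ref{LemOpen}, $\bbP^{a-1}(E)$ lies in an open $\bS$-orbit, so $S\cap\bS$ is irreducible. Its centralizer is a field normalized by $S$, hence equals $E$. So $\bS$ is absolutely irreducible, and therefore reductive.

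The highest weight point for a Borel subgroup over $E$ is rational and has a closed orbit. Hence $\bS'$ is transitive on $\bbP^{a-1}$. For $p\neq2$ the only semisimple linear groups with this property are $\SL_a$ and $\Sp_a$~\cite{LSS}. Apply Lemma~\ref{LemLP} to $S\cap\bS'$. In case~(b), $\tau$ has a fixed point, contrary to Lemma~\ref{LemCommute} with $\bN$ the scalars. In case~(c), the isotropic points form a nonempty proper invariant set, which in~(II) has $O(|E|^{a-3/2})$ elements; this contradicts ampleness. So~(a) holds.

Now let $a=1$ and let $S$ be ample on $E^\times$. In~(II) we have $|C|>|E|^{1/2}$, and we are done. In~(I), let $E_0$ be the subfield generated by $C$. We may assume that $S$ contains a map $x\mapsto cx^\sigma$ with $\sigma\neq1$. For each $y\in E^\times$ it also contains a map $x\mapsto yx^{\sigma'}$. Their commutator lies in $C$, whence $y^\sigma/y\in E_1=E_0(c)$. For $y\neq0,-1$ write $y^\sigma=\alpha y$ and $y^\sigma+1=\alpha'(y+1)$ with $\alpha,\alpha'\in E_1$. If $\alpha\neq\alpha'$ then $y\in E_1$, and otherwise $y^\sigma=y$. A field is not the union of two proper subfields, so $E_1=E$ and $b=[E:E_0]$ is finite. Now $S\leqslant\GaL_b(E_0)$ is transitive on $\bbP^{b-1}(E_0)$, and its linear part is finite modulo scalars. Lemma~\ref{LemOpen} gives $b=1$.
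\end{proof}

\begin{lemma}\label{LemCohom}
Let $S$ be $\SL_a(F)$ or $\Sp_a(F)$ with $a\geqslant2$, $\Omega_5(F)$ or $\Omega_4^-(F)$, with natural module $M$. Then $M$ has no proper nonzero invariant subgroup, and each affine action of $S$ on $M$ with this linear part has a unique fixed point.
\end{lemma}

\begin{proof}
Over a large finite field of odd order, $M$ is irreducible over the prime field and $H^1(S,M)=0$. See~\cite{JP}, and see~\cite{AJL} for $\Omega_4^-(q)\cong\mathrm{PSL}_2(q^2)$. The conclusions pass to ultraproducts, and also to unions because the fixed points are unique.
\end{proof}

\section{Notation}\label{SecNotation}

Let $n=2m+1\geqslant7$. We take $Q$ to be split and defined over the prime field, and put $\bG=\SO(V)$. Let $\Gamma=\bG(F)\rtimes\Aut(F)$ be the group of semisimilarities modulo scalars. In setting~(I) we have $\Gamma=\Aut(L)$ by~\cite[Theorem~30]{Steinberg}. The set $L$ is thick in $\bG$. For $H\leqslant\Gamma$, a subspace of $V_k$ canonically attached to $\bH$ is defined over $F$ and is $H$-invariant. For $1\leqslant j\leqslant m$, let $\cP_j$ and $\cN_j$ be the varieties of totally singular and of nondegenerate $j$-spaces. Then $L$ is transitive on $\cP_j(F)$, and
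\[
\dim\cP_j=j(2n-3j-1)/2\geqslant n-2,\qquad\dim\cN_j=j(n-j).
\]

For $m=3$, let $\Delta$ be the $8$-dimensional spin module with its quadratic form, and let $\cS$ be the variety of nonsingular points of $\Delta$. Then $\bG$ is transitive on $\cS$. The point stabilizers are the subgroups $\G_2$, and each fixes a unique point. An $L$-orbit on $\cS(F)$ consists of the points spanned by the spinors of a given nonzero norm.

Still with $m=3$, the stabilizer of a singular point $\langle e\rangle$ of $V$ has unipotent radical $R_e=F^5$, the natural module for the subgroup $\Omega_5(F)$ of a Levi factor. Under $\Spin_5=\Sp_4$ we have $\Delta=A\oplus B$. Here $A$ is the fixed space of $R_e$, both summands are copies of the natural symplectic space with form $\omega$, and $a+b$ has norm $\omega(a,b)$. An element $r\in R_e$ sends $a+b$ to $(a+r\cdot b)+b$. For $b\neq0$, the linear map $r\mapsto r\cdot b$ has image $\{a\mid\omega(a,b)=0\}$, and its kernel is a totally singular $2$-space. The subgroups $\Omega_4^-(F)$ of $\Omega_5(F)$ are the images of the subgroups $\SL_2(E)$ of $\Sp_4(F)$ with $[E:F]=2$. The group $F^4{:}\Omega_4^-(F)$ in Row~2 is formed with the $4$-dimensional summand of $R_e$.

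For $p=3$, the $F$-subgroups of Jordan type arise as follows (see~\cite{Jacobson} for Jordan algebras). Let $C$ be a composition algebra of dimension $2$, $4$ or $8$ over $F$, and let $J$ be the algebra of $3\times3$ hermitian matrices over $C$. Put $\bX=\Aut(J)^\circ$, and let $J_0$ be the space of elements of trace zero. Each $x\in J_0$ has characteristic polynomial $t^3-Q(x)t-N(x)$. Up to a scaling of $Q$, we have $V=J_0/F1$. The group $X=\bX(F)'$ is $\SU_3(F)$ if $C$ is a field, and is $\SL_3(F)$, $\PSp_6(F)$ or $\F_4(F)$ otherwise. Since $\Aut(\bX)=\Aut(J)$, the group $N_\Gamma(X)$ is induced by semilinear automorphisms of $J$. The simply connected cover of $\bX$ is transitive on ordered frames $(e_1,e_2,e_3)$ of primitive idempotents. The stabilizer of a frame is connected: it is a $2$-dimensional torus, $\SL_2^3$ or $\Spin_8$. The image of $e_2-e_3$ in $V$ has norm $1$, and its perpendicular space is the sum $C\perp C\perp C$ of the Peirce spaces.

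Finally, we take ${}^2\G_2(F)$ inside a group $\G_2$ defined over $\bbF_3$. Its centralizer in $\bG$ is trivial, so each of its $\bG(k)$-conjugates in $\bG(F)$ is a $\bG(F)$-conjugate. Its normalizer in $\Gamma$ is ${}^2\G_2(F)\rtimes\Aut(F)$.

\section{The pairs $(X,Y)$ in Table~\ref{Tab}}\label{SecPairs}

In this section $F$ is locally finite, and may be finite. For finite $F$, the factorizations in Rows~1--4 are those of~\cite[\S4]{LWX}.

\begin{lemma}\label{LemRow1}
Let $v$ have minus type. Reduction modulo $U^\perp$ is a bijection from the $R$-orbits on vectors of norm $Q(v)$ to the nonzero vectors of $V/U^\perp$. In particular, $L=XY$ in Row~$1$.
\end{lemma}

\begin{proof}
The nonsingular vectors in $U^\perp$ have plus type, while every other coset of $U^\perp$ contains vectors of every norm. Let $x$ and $y$ have equal norms and lie in the same nonzero coset. By Witt's lemma some isometry fixes $U$ pointwise and sends $x$ to $y$. It lies in $\langle r_d\rangle R$, where $r_d$ is the reflection in a nonsingular vector $d\in U^\perp\cap x^\perp$. As $r_d$ fixes $x$, we have $y\in xR$. The last claim holds since $\SL_a(E)$ and $\Sp_a(E)$ are transitive on nonzero vectors.
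\end{proof}

\begin{lemma}\label{LemRow2}
In Row~$2$ we have $L=XY$.
\end{lemma}

\begin{proof}
We show that the preimage of $X$ in $\Spin_7(F)$ is transitive on the spinors of each nonzero norm $c$. Over $k$, the group $\Sp_4$ is transitive on the pairs $(a,b)$ with $\omega(a,b)=c$, with connected stabilizer $\SL_2$. So Lang's theorem deals with $X=\Omega_5(F)$, and hence with its overgroups $\Omega_6^\pm(F)$ and $F^5{:}\Omega_5(F)$. Let $X=F^4{:}\Omega_4^-(F)$. Then $\SL_2(E)$ is transitive on the nonzero $b\in B$. As $F^4$ contains no totally singular $2$-space, $F^4\cdot b=R_e\cdot b$. So $F^4$ is transitive on the $a$ with $\omega(a,b)=c$.
\end{proof}

Over finite fields, related orbit computations appear in~\cite{CC,HLS} and~\cite[\S4.6.3]{LPS}. The new point in the next lemma is the dependence on cubic extensions.

\begin{lemma}\label{LemRow3}
Let $(X,Y)$ be in Rows~$3$--$6$, with $Y=L_v$. If the pair is in Row~$3$ or~$4$, or if $F$ has no cubic extension, then $L=XY$. Otherwise $X$ has exactly three orbits on $v^L$, and $N_\Gamma(X)$ is not transitive on $\langle v\rangle^L$. For $F=\bbF_q$ each of the three orbits has size $(1/3+o(1))q^{2m}$.
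\end{lemma}

\begin{proof}
First let $\bX$ be of Jordan type, and put $c=Q(v)$. For $a\in F$ the polynomial $t^3-ct-a$ is separable. So an element $x\in J_0$ with $Q(x)=c$ and $N(x)=a$ is a combination of the idempotents of a frame, with the three roots as coefficients. These elements therefore form a homogeneous space with connected stabilizer. By Lang's theorem, its $F$-points form one $X$-orbit. Now
\[
N(x+s1)=N(x)+s^3-cs.
\]
Hence the $X$-orbits on $v^L$ correspond to the elements of the cokernel of the additive map $s\mapsto s^3-cs$ on $F$. If $c$ is a nonsquare, this map is injective, and so bijective. If $c$ is a square, Artin--Schreier theory shows that the cokernel has order $3$ or $1$ according as $F$ has a cubic extension or not.

When the order is $3$, the points having a representative with $N(x)=0$ form a nonempty proper $N_\Gamma(X)$-invariant subset of $\langle v\rangle^L$. For $F=\bbF_q$, each orbit is the image of $(1+o(1))q^{2m}$ elements of $J_0$ under a three-to-one map. Finally, the description of $(e_2-e_3)^\perp$ shows that square norms have minus type if $C$ is a field, and plus type otherwise. This gives the rows as stated. Taking $F=\overline{\bbF}_3$, we also see that $\bX$ is transitive on the quadric $Q=c$, and that the stabilizer of a vector is a frame stabilizer extended by a group of order $3$.

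Now let $X={}^2\G_2(F)$. For $v$ of plus type and $F$ finite, $L=XY$ by~\cite[Proposition~B]{HLS} (see~\cite[Lemma~4.8]{LWX}), and we pass to unions. Let $v$ have minus type. As $-1$ is a nonsquare in $F$, we may take $v$ to be defined over $\bbF_3$. The stabilizer $\bA$ of $v$ in $\G_2$ is a long root $\SL_3$, and $\bA^\rho$ is of Jordan type. By the previous paragraph, $\G_2$ is transitive on the product of the coset spaces of $\bA$ and $\bA^\rho$. Moreover
\begin{equation}\label{EqnTorus}
\bA\cap\bA^\rho\text{ is a $2$-dimensional torus extended by a group $Z$ of order }3.
\end{equation}

Let $\bbF_q\subseteq F$ with $q=3^f$. The map $\phi=\rho^f$ acts on the product, interchanging the two factors, and its fixed points are identified with the $\bbF_q$-points of the quadric $Q=Q(v)$. By the Lang--Steinberg theorem~\cite[I.2.7]{SS}, the orbits of ${}^2\G_2(q)$ on these points correspond to the $\phi$-classes of $Z$. Here the translate of the base point by $g$ has the class of $g^\phi g^{-1}$. There is more than one orbit, since $q^3(q^3-1)$ does not divide $|{}^2\G_2(q)|$. So $\phi$ centralizes $Z$, and there are three orbits, with stabilizers of order $(3+o(1))q$.

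Replacing $q$ by $q^i$, with $i$ odd, replaces $\phi$ by $\phi^i$ and raises each class to its $i$th power. The three orbits therefore fuse if $3$ divides $i$, and remain distinct otherwise. This proves the claims on $X$. Since $\Aut(F)$ fixes $v$, the $N_\Gamma(X)$-orbit of $\langle v\rangle$ is an $X$-orbit, and so accounts for at most two orbits on vectors.
\end{proof}

\section{Zariski closures of the factors}\label{SecClosure}

We return to settings~(I) and~(II). From now on $H$ and $K$ are subgroups of $\Gamma$ not containing $L$, subject to the following hypothesis, which is symmetric in $H$ and $K$.
\begin{enumerate}[{\rm(I)}]
\item $L\subseteq HK$.
\item $H,K\leqslant L$, and $HgK$ is thick in $\bG$ for every $g\in L$.
\end{enumerate}
If $K$ fixes a point $z$ of a homogeneous space $\bZ$ for $\bG$, then $H$ is ample on $z^L$. By Lemma~\ref{LemOpen},
\begin{equation}\label{EqnOpen}
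z^L\text{ lies in an open orbit of }\bH.
\end{equation}
Moreover,
\begin{equation}\label{EqnDim}
\dim\bH+\dim\bK\geqslant\dim\bG=2m^2+m.
\end{equation}
In~(II) this holds because $HK$ is dense. In~(I), apply Lemma~\ref{LemOpen} to the group of pairs $(h,h')\in H\times K$ with equal field parts, acting by $x\mapsto h^{-1}xh'$. This group is ample on $L$ and has linear part $H_0\times K_0$.

We need three lemmas on subgroups of orthogonal groups.

\begin{lemma}\label{LemInvariant}
\begin{enumerate}[{\rm(a)}]
\item In an orthogonal space over $k$, the stabilizer of a proper nonzero nondegenerate subspace has no dense orbit on the nondegenerate subspaces of any given proper nonzero dimension. In particular, $\bG$ has no dense orbit on $\cN_j^2$ or on $\cS^2$.
\item For $n=ab$ with $a,b\geqslant3$, the group $\SO_a\otimes\SO_b$ has no dense orbit on $\cN_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
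Write $\pi_W$ for the orthogonal projection onto $W$. Given an orthonormal basis with two distinguished members $x$ and $y$, let $W$ be spanned by $cx+sy$, where $c^2+s^2=1$, and by some of the other basis vectors. For~(a), choose the basis adapted to the fixed subspace $W'$, with $x\in W'$ and $y\perp W'$. Then the invariant $\tr(\pi_W\pi_{W'})$ is $c^2$ plus a constant. For~(b), take a basis of tensors, with $x=x_1\otimes y_1$ and $y=x_2\otimes y_2$. Let $\psi$ be the partial trace of $\pi_W$ over the second factor. The invariant $\tr(\psi^2)$ is a polynomial in $c$ with leading term $2c^4$. So both invariants are nonconstant.
\end{proof}

\begin{lemma}\label{LemIrred}
Let $\bS$ be a proper connected irreducible subgroup of $\SO_d(k)$, where $d\in\{2m,2m+1\}$.
\begin{enumerate}[{\rm(a)}]
\item If $\dim\bS>m^2$, then $\bS=\G_2$ with $d=7$, or $\bS=\Spin_7$ with $d=8$.
\item If $d=n$ and $\dim\bS\geqslant n-1$, then one of the following holds:
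\begin{enumerate}[{\rm(i)}]
\item $\bS\leqslant\SO_a\otimes\SO_b$ with $ab=n$ and $a,b\geqslant3$;
\item $\bS$ is $\G_2$ or of Jordan type;
\item $\bS$ is simple, its zero weight space has dimension at least $3$, and its Borel subgroups have dimension less than $n-2$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
By Steinberg's tensor product theorem, either the module is a tensor product of self-dual modules of dimensions $a,b\geqslant2$, or $\bS$ is simple and the module is restricted up to a twist. In the first case $\dim\bS\leqslant\binom{a+1}2+\binom{b+1}2\leqslant m^2$, and~(i) holds if $d=n$.

In the second case we use~\cite{Lubeck}. For $p\neq2$, the nontrivial self-dual restricted irreducible modules of dimension at most $\dim\bS+1$ are as follows: natural modules; spin modules in rank at most $6$; modules of dimensions $4$, $14$, $20$, $56$ for $A_1$, $C_3$, $A_5$, $E_7$; and modules whose highest weight is a root. Part~(a) follows from this list.

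In odd dimension only the last class remains. Apart from $\G_2$ and the natural module for $B_r$, these modules have the following dimensions, where $r$ is the rank and $\epsilon\in\{0,1\}$.
\begin{itemize}
\item For the highest root, $n=\dim\bS-\epsilon$, and the zero weight has multiplicity $r-\epsilon$.
\item For the short dominant root of $C_r$, $n=2r^2-r-1-\epsilon$, and the multiplicity is $r-1-\epsilon$. Here $\epsilon=1$ exactly when $p$ divides $r$.
\item For the short dominant root of $F_4$, $n=26-\epsilon$, and the multiplicity is $2-\epsilon$. Here $\epsilon=1$ exactly when $p=3$.
\end{itemize}
The multiplicity is odd. If it is $1$, then $\bS$ is of Jordan type, as $n\geqslant7$. Otherwise $r\geqslant3$ in the first case and $r\geqslant4$ in the second, and then $(\dim\bS+r)/2<n-2$.
\end{proof}

\begin{lemma}\label{LemLarge}
Suppose that $D\leqslant\Gamma$ stabilizes no nonzero totally singular subspace. Then $\bD$ is completely reducible on $V_k$, and hence reductive. Suppose further that $D$ is irreducible on a subspace $W$ of dimension $2m$ or $2m+1$. Then the $\bD$-constituents of $W_k$ have equal dimension, and one of the following holds: $\bD=\SO(W)$; $\bD=\G_2$; $W$ is hyperbolic of dimension $8$; or $\dim\bD\leqslant m^2$.
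\end{lemma}

\begin{proof}
The socle of $V_k$ is $D$-invariant. If it were proper, it would have a nonzero radical, which is totally singular and invariant. This proves the first claim. The sum of the irreducible submodules of $W_k$ of a given dimension is also $D$-invariant, so all of them have the same dimension $a$.

Put $d=\dim W$. If $a<d$, then $\bD$ lies in a product of groups $\SO_a$ and $\GL_a$, of dimension at most $da/2$. This is at most $m^2$, since $a\leqslant d/2$, and $a\leqslant d/3$ for odd $d$. If $a=d$, apply Lemma~\ref{LemIrred}(a). Note that $\Spin_7$ is split over $F$ and has no zero weight on the spin module, which is therefore hyperbolic.
\end{proof}

\begin{lemma}\label{LemSubfield}
Neither factor normalizes an absolutely irreducible subgroup of $\bG(F)$ that stabilizes an $E$-form of $V$ with $E$ an infinite proper subfield. In particular, $\bH\neq\bG$ and $\bK\neq\bG$.
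\end{lemma}

\begin{proof}
The second claim follows from the first by Lemma~\ref{LemLP}. Suppose that $H$ violates the first. As in that lemma, $H$ centralizes an element $\tau=1\otimes\sigma$ of $\Gamma$ with $\sigma$ admissible. Hence
\begin{equation}\label{EqnConj}
\tau^x=\tau^y\quad\text{whenever }x\in Hy\text{ with }y\in K.
\end{equation}
If $\bK=\bG$, then $K$ centralizes a similar element $\kappa$. If $K_0=1$, which can happen only in~(I), then $K$ is abelian and we let $\kappa$ be any nontrivial element of $K$. In these two cases put $K^*=C_\Gamma(\kappa)$, and let $\sigma'\neq1$ be the field part of $\kappa$. In all other cases let $K^*$ be the normalizer in $\Gamma$ of the closure of $K_0$. Always $K\leqslant K^*$ and $L\nleqslant K^*$.

In setting~(I), $\sigma$ has finite order. Otherwise a power $\tau_1\neq1$ of $\tau$ lies in $K^*$ by~(F1) and~(F2), and then~\eqref{EqnConj} gives $L=[L,\tau_1]\leqslant K^*$. By symmetry, $\sigma'$ has finite order too. Below, $x$ runs over the thick set $L\cap HK$.

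Suppose that $K^*=C_\Gamma(\kappa)$. If $\sigma=\sigma'$, then by~\eqref{EqnConj} the elements
\[
(\tau^x)^{-1}\kappa=x^{-1}x^\tau\tau^{-1}\kappa
\]
of $\bG(F)$ are conjugate under $K$, so their traces take finitely many values. But they are dense in $\bG$ by Lemma~\ref{LemDense}, a contradiction. In setting~(II) we do have $\sigma=\sigma'$. Indeed, $|H|\leqslant q^{\dim\bG/|\sigma|}$ and $|K|\leqslant q^{\dim\bG/|\sigma'|}$, which forces both orders to be $2$. In setting~(I) with $\sigma\neq\sigma'$, consider instead the elements
\[
[\tau^x,\kappa]=x^{-1}x^\tau(x^{\kappa\tau})^{-1}[\tau,\kappa]\,x^\kappa,
\]
which are again conjugate under $K$. As $\sigma\notin\{1,\sigma',\sigma\sigma'\}$, the variable $x^\sigma$ occurs exactly once on the right. So Lemma~\ref{LemDense}(a) shows that these elements are dense, and we reach the same contradiction.

Hence $K^*_0=\bB(F)$ for a proper closed subgroup $\bB$. The elements $(x^\tau)^{-1}x=\tau^{-1}\tau^x$ are dense in $\bG$. By~\eqref{EqnConj} they lie in $\bB^\tau\bB$ in setting~(II). In setting~(I), using~(F2) with $\Phi$ centralizing $\tau$, they lie in finitely many double cosets $\bB^\tau(\tau^{-1}\tau^\gamma)\bB$. So $2\dim\bB\geqslant\dim\bG>2m^2$. By Lemma~\ref{LemLarge}, $K^*$ fixes a point $z$ of $\bZ=\cP_j$, $\cN_j$ or $\cS$.

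Lemma~\ref{LemCommute} with $\bN=1$ now shows that $(w,w\tau)$ lies in an open $\bG$-orbit on $\bZ^2$ for every $w\in z^L$. For $\cN_j$ and $\cS$ this contradicts Lemma~\ref{LemInvariant}. For $\cP_j$ it is also impossible, since the $E$-form has Witt index $m$ and so $\tau$ fixes some $w$.
\end{proof}

By~\eqref{EqnDim} and Lemma~\ref{LemLarge}, one of the factors is reducible or has closure $\G_2$. So, up to interchanging $H$ and $K$, one of the next three lemmas applies.

\begin{lemma}\label{LemParabolic}
Suppose that $H$ stabilizes a totally singular $j$-space, $j\geqslant1$, and that $\bK\neq\G_2$. Then $j=m$ and $\bK=\SO(v^\perp)$ for some $v$ of minus type.
\end{lemma}

\begin{proof}
By~\eqref{EqnOpen}, a closed $\bK$-invariant condition satisfied by one member of $\cP_j(F)$ is satisfied by all members of $\cP_j$. In particular $K$ stabilizes no totally singular $W\neq0$, since some rational $J\in\cP_j$ meets $W$ and some $J$ does not.

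Let $W$ be a nondegenerate subspace of $V_k$ of dimension $w$, where $1\leqslant w\leqslant m$. The graph of an anti-isometry from $W$ into $W^\perp$ extends to a totally singular $m$-space that meets $W$ trivially and projects onto $W$. Hence
\begin{equation}\label{EqnGeneric}
J\cap W=0\quad\text{and}\quad\dim(J\cap W^\perp)=\max\{0,j-w\}\quad\text{for some }J\in\cP_j.
\end{equation}
Suppose that $W$ is rational and $K$-invariant. The Witt index $i$ of $W^\perp$ satisfies $i\geqslant m-(w+1)/2\geqslant1$, and some rational $J$ meets $W^\perp$ in dimension at least $\min\{i,j\}$. So $\min\{i,j\}\leqslant\max\{0,j-w\}$, which forces $i\leqslant j-w$. It follows that $w=1$, $j=m$ and $i=m-1$. Consequently $K$ is irreducible either on $V$, or on $v^\perp$ for some $v$ of minus type, and in the latter case $j=m$.

By Lemma~\ref{LemLarge}, $\bK$ is reductive. It is not a torus, as $\dim\bK\geqslant n-2$. Let $\bB$ be a Borel subgroup of $\bK$ over $F$, with unipotent radical $\bU$. The product of $\bU$ and a $1$-dimensional split torus of $\bB$ is split solvable, so it fixes a point of $\cP_j(F)$ by~\cite[15.2]{Borel}. This point lies in the open orbit, whence
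\begin{equation}\label{EqnBorel}
\dim\cP_j\leqslant\dim\bK-\dim\bU-1=\dim\bB-1.
\end{equation}
If $K$ stabilizes $v^\perp$, this gives $\dim\bB>m(m+1)/2$, and so $\dim\bK>m^2$. Then $\bK=\SO(v^\perp)$ by Lemma~\ref{LemLarge}. It remains to rule out that $K$ is irreducible on $V$.

Suppose first that $\bK$ is reducible on $V_k$. Its constituents have equal dimension $a$ with $1<a\leqslant m$. As $n$ is odd, there is a nondegenerate irreducible summand $W$. The fixed space $M$ of $\bU$ is rational. It is totally singular, because its weights for $\bK'$ are dominant and nonzero. Some rational $J$ is contained in $M$ or contains $M$. Then $J$ projects to a totally singular subspace of $W$, or $J\cap W\neq0$. Both conditions are closed and $\bK$-invariant. The first fails for some $J$ because some singular vector has a nonsingular projection, and the second fails by~\eqref{EqnGeneric}. This is a contradiction.

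So $\bK$ is irreducible. The orbit $\cC$ of the highest weight point is closed and has a rational point. Hence every $J\in\cP_j$ meets $\cC$. Counting dimensions of incident pairs gives $\dim\cC\geqslant n-1-j\geqslant m$. By~\eqref{EqnBorel}, Lemma~\ref{LemIrred}(b) applies and its case~(iii) is excluded. In case~(i), $\cC$ consists of tensors of singular vectors, so $\dim\cC\leqslant a+b-4<m$. Hence $\bK$ is of Jordan type, and $(\dim\bB,\dim\cC)$ is $(5,3)$, $(12,7)$ or $(28,15)$. For $j\geqslant2$ the dimension of $\cP_j$ is at least $6$, $19$ or $43$ respectively, contrary to~\eqref{EqnBorel}. For $j=1$ we have $\dim\cC<n-2$, a final contradiction.
\end{proof}

\begin{lemma}\label{LemNondeg}
Suppose that neither factor has closure $\G_2$ or stabilizes a nonzero totally singular subspace, and that $K$ is reducible. Then $\bH$ is of Jordan type and $\bK=\SO(v^\perp)$ for some nonsingular $v$.
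\end{lemma}

\begin{proof}
Let $K$ stabilize a member of $\cN_j$. Then $\bH$ has an open orbit on $\cN_j$. It is completely reducible, $n$ is odd, and it stabilizes no proper nondegenerate subspace by Lemma~\ref{LemInvariant}(a). So $\bH$ is irreducible, and it is as in case~(ii) or~(iii) of Lemma~\ref{LemIrred}(b), by Lemma~\ref{LemInvariant}(b).

Suppose that $j\geqslant2$. Then $\dim\bH\geqslant2n-4$, which leaves only $\bH=\F_4$ with $j=2$. The connected stabilizer of a unit vector $x$ preserves the three Peirce summands of $x^\perp$. It therefore has two independent invariants on the unit vectors of $x^\perp$. So the $\bH$-orbits on the $47$-dimensional variety of orthonormal pairs have dimension at most $45$, whereas $\dim\cN_2=46$. Hence $j=1$.

Now $\bH$ has a dense orbit on the affine quadric $Q=1$. Being reductive, it has only one closed orbit there. A vector fixed by a maximal torus has a closed orbit, and each orbit contains only finitely many such vectors. So the zero weight space has dimension $1$, and $\bH$ is of Jordan type.

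Since $j=1$ is the only possibility, $K$ is irreducible on $v^\perp$ for some $v$. By~\eqref{EqnDim}, $\dim\bK$ is at least $13$, $57$ or $248$ for $m=3$, $6$ or $12$. These numbers exceed $m^2$, so $\bK=\SO(v^\perp)$ by Lemma~\ref{LemLarge}.
\end{proof}

\begin{lemma}\label{LemG2}
Suppose that $\bK=\G_2$. Then $\bH$ stabilizes no nondegenerate $4$-space of $V_k$. Moreover, either $H$ stabilizes a singular point, or $\bH'=\SO(W)$ for a nondegenerate subspace $W$ of dimension $5$ or $6$.
\end{lemma}

\begin{proof}
The group $K$ fixes a point $z$ of $\cS$. By~\eqref{EqnOpen}, $\dim\bH\geqslant7$. By Lemma~\ref{LemInvariant}(a), $\bH$ stabilizes no proper nonzero nondegenerate subspace of $\Delta_k$. This excludes $\bH\leqslant\SO_3\times\SO_4$, $\bH\leqslant\GL_3$ and $\bH\leqslant\G_2$, which preserve orthogonal decompositions of $\Delta_k$ of shapes $4+4$, $2+6$ and $1+7$. In particular $\bH$ is reducible, by Lemma~\ref{LemIrred}(b), since the group $A_2$ of Jordan type lies in $\G_2$.

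If $H$ stabilizes a totally singular subspace of $V$ of dimension $2$ or $3$, then it stabilizes a totally singular subspace $M$ of $\Delta$ of dimension $2$ or $1$. Then $M^\perp$ contains a point of $z^L$, contrary to~\eqref{EqnOpen}.

So we may assume that $H$ stabilizes no nonzero totally singular subspace. Write $V_k$ as an orthogonal sum of minimal nondegenerate $\bH$-submodules. No partial sum has dimension $3$ or $4$, so some summand has dimension $5$ or $6$. This summand is irreducible, as $\bH\nleqslant\GL_3$. The group $\SO_6$ has no proper connected irreducible subgroup, and those of $\SO_5$ have type $A_1$. Since $\dim\bH\geqslant7$, the result follows.
\end{proof}

\section{Proofs of Theorems~\ref{ThmInfinite} and~\ref{ThmFinite}}

We keep the hypothesis of Section~\ref{SecClosure}, and pass from $\bH$ and $\bK$ to $H$ and $K$.

\begin{lemma}\label{LemTau}
Suppose that $\bH'=\SO(W)$, where $W$ is nondegenerate of dimension $5$ or $2m$ and is not hyperbolic of dimension $8$. Let $\bN$ be the group of elements of $\bG$ acting as $\pm1$ on $W$, whose normalizer $\bM$ is the stabilizer of $W$. Then either $\Omega(W)\trianglelefteq H$, or $[H,\tau]\leqslant\bN$ for some $\tau\in\Gamma$ that stabilizes $W$, has admissible field part, and fixes every point of $W$ rational over a certain form of $W$ defined over a proper subfield.
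\end{lemma}

\begin{proof}
Apply Lemma~\ref{LemLP} to $H\cap\SO(W)$. Case~(a) gives the first alternative. In case~(b), the restriction of $Q$ to the $E$-form is $c$ times an $E$-valued form, for some $c\in F^\times$. So $1\otimes\sigma$ is a semisimilarity of $W$ whose multiplier $c/c^\sigma$ is a square. A scalar multiple of it is a semi-isometry. This extends to $V$, because $W^\perp$ is isometric to its twist by $\sigma$. The commutators of the extension $\tau$ with $H$ act on $W$ as scalars.
\end{proof}

\begin{lemma}\label{LemFinal1}
In the situation of Lemma~$\ref{LemParabolic}$, let $U$ be the $m$-space stabilized by $H$. Then $L_v\trianglelefteq K$ and $R\trianglelefteq H$. Either $(H,K)$ normally contains a pair in Row~$1$, or $\widetilde H$ induces a subgroup of $\GaL_1(E)$ on $V/U^\perp$, where $[E:F]=m$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LemTau} to $K$, with $W=v^\perp$. If $\tau$ exists, it stabilizes a totally singular $(m-1)$-space of $W$. Extend this space to some $J\in\cP_m(F)$. Then $J\cap J\tau\neq0$. As $\bN$ is finite, $(J,J\tau)$ is in no open orbit of $\bM\bN^2$, contrary to Lemma~\ref{LemCommute}. So $L_v\trianglelefteq K$.

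In setting~(I), $\widetilde H$ is transitive on the vectors of norm $Q(v)$, and in~(II) its orbits on them are thick. By Lemma~\ref{LemRow1}, the group $S$ that it induces on $V/U^\perp$ is ample on the nonzero vectors. Apply Lemma~\ref{LemHering}, and let $S_1$ be the normal subgroup $\SL_a(E)$, $\Sp_a(E)$ or $C$ that it provides. Let $H_1$ be the preimage of $S_1$ in $\widetilde H$. Then $H_1/(H\cap R)$ embeds in $S_1\times\{\pm1\}$.

The nonsingular points of $U^\perp$ form an affine space $\cA$, whose translation group is $R/R'\cong\mathrm{Hom}(U^\perp/U,U)$. Up to sign, $H_1$ acts on $R/R'$ by the dual of its action on $V/U^\perp$. So $R/R'$ has no proper nontrivial invariant subgroup, by Lemma~\ref{LemCohom} if $a\geqslant2$, and because $C$ generates $E$ if $a=1$.

Suppose that $H\cap R\leqslant R'$. Then $H_1/(H\cap R)$ acts on $\cA$. If $a\geqslant2$, its derived group is isomorphic to $S_1$ and has a unique fixed point by Lemma~\ref{LemCohom}. If $a=1$, it is abelian and contains an element acting on the affine $E$-line $\cA$ with nontrivial linear part, so again it has a unique fixed point. By normality, $H$ fixes this nonsingular point. This contradicts~\eqref{EqnOpen} and Lemma~\ref{LemInvariant}(a).

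Hence $(H\cap R)R'=R$, and so $R\leqslant H$, as $R$ is nilpotent. If $a\geqslant2$, then $RH_1'=R{:}S_1$ is normal in $H$.
\end{proof}

\begin{lemma}\label{LemFinal2}
In the situation of Lemma~$\ref{LemNondeg}$, $(H,K)$ normally contains a pair in Rows~$3$--$6$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{LemLP} and~\ref{LemSubfield}, $\bH(F)'\trianglelefteq H$. The group $K$ is ample on an $L$-orbit in the variety $\bZ$ of conjugates of $\bH$, which has dimension $13$, $57$ or $248$. The stabilizer $\bM$ of $v^\perp$ has dimension $15$, $66$ or $276$, which is less than $2\dim\bZ$. So Lemma~\ref{LemCommute} excludes the second alternative of Lemma~\ref{LemTau} for $K$, and $L_v\trianglelefteq K$.
\end{proof}

\begin{lemma}\label{LemFinal3}
If $\bK=\G_2$, then $(H,K)$ normally contains a pair in Row~$2$, or $(K,H)$ normally contains a pair in Row~$3$ or~$5$.
\end{lemma}

\begin{proof}
We first show that $H$ has a normal subgroup $X$ as in Row~2. Recall that $H$ is ample on an $L$-orbit $\cO$ in $\cS(F)$.

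Suppose that $\bH'=\SO(W)$ as in Lemma~\ref{LemG2}, and use the notation of Lemma~\ref{LemTau}. The group $\bM\bN^2$ has no open orbit on $\cS^2$. For $\dim W=5$ this is because it has dimension $12<14$, and for $\dim W=6$ it follows from Lemma~\ref{LemInvariant}(a), as $\bN$ is finite. So Lemma~\ref{LemCommute} gives $\Omega(W)\trianglelefteq H$.

Suppose instead that $H$ stabilizes a singular point $\langle e\rangle$. The set $\cO$ maps onto the set of points of $\Delta/A$, with fibers of equal size, so $H$ is ample on the latter. Apply Lemma~\ref{LemHering} to the corresponding group of symplectic semisimilarities. A torus of $\mathrm{PGSp}_4$ has no open orbit on $\bbP^3$, so $a\neq1$ by Lemma~\ref{LemOpen}. Hence $H$ has a normal subgroup $H_1\geqslant H\cap R_e$ such that $H_1R_e/R_e$ is $\Omega_5(F)$ or $\Omega_4^-(F)$.

In the first case, Lemma~\ref{LemCohom} shows that either $H_1=F^5{:}\Omega_5(F)$, or $H_1$ is a Levi subgroup $\Omega_5(F)$. In the second case write $R_e=F^4\oplus F$ as an $H_1$-module. If $H\cap R_e$ is not contained in the trivial summand, then it contains $F^4$, and $H_1'=F^4{:}\Omega_4^-(F)$. Otherwise, Lemma~\ref{LemCohom} applied modulo the trivial summand shows that $H_1'=\Omega(W)$ for a nondegenerate $4$-space $W$. This space is $H$-invariant, contrary to Lemma~\ref{LemG2}. So $X$ exists in all cases.

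By Lemmas~\ref{LemLP} and~\ref{LemSubfield}, either $\G_2(F)\trianglelefteq K$ and we are done, or we may assume that $T\trianglelefteq K\leqslant T\rtimes\Aut(F)$ with $T={}^2\G_2(F)$. In the latter case we must show that $X=\Omega_6^\pm(F)$.

The group $K$ preserves the Ree--Tits ovoid. This is a proper subset of $\cP_1(F)$, as its points are pairwise nonperpendicular, and in~(II) it has only $q^3+1$ points. So $H$ stabilizes no singular point.

Suppose finally that $H$ stabilizes a nondegenerate $2$-space. In~(II) we get $|H||K|=O(q^{11+7})$, which is too small. In~(I), the $L$-orbit of that $2$-space contains a space $J=\langle x,y\rangle$ defined over $\bbF_3$. Then $J^L\subseteq J^K=J^T$. Let $w=x\times y$ be the cross product preserved by $\G_2$. It is nonsingular, and $\langle w\rangle$ depends only on $J$. Let $\bA=\SL_3$ be the stabilizer of $w$ in $\G_2$. The $\bA(F)$-orbit of $J$ has a closure of dimension $4$, and it must lie in a single orbit of $T_{\langle w\rangle}$. But $T_w\leqslant\bA\cap\bA^\rho$, which has dimension $2$ as in~\eqref{EqnTorus}. This contradiction completes the proof.
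\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmInfinite}$]
We have $G=HK$ if and only if $L\subseteq HK$ and $G/L=(HL/L)(KL/L)$; see~\cite[Lemma~2.1]{LWX}. So~(a) implies $G=HK$, by Section~\ref{SecPairs}.

Next suppose that $R\trianglelefteq H$ and $L_v\trianglelefteq K$, with $v$ of minus type. Then $\widetilde K=\{\pm1\}\times\widetilde K_v$ and $-1\in\widetilde H$. So $G=HK$ if and only if $\widetilde H$ is transitive on the vectors of norm $Q(v)$ and $\widetilde G_v=\widetilde H_v\widetilde K_v$. By Lemma~\ref{LemRow1}, the first condition is transitivity on the nonzero vectors of $V/U^\perp$. Since $L_v\leqslant\widetilde K_v$ and $\widetilde G=L\widetilde G_v$, the second is equivalent to $\widetilde G=L\widetilde H_v\widetilde K_v$. In particular,~(b) implies $G=HK$.

Conversely, let $G=HK$. Lemmas~\ref{LemFinal1}--\ref{LemFinal3} apply in setting~(I). With the previous paragraph, they show that, up to interchanging, either~(b) holds or $(H,K)$ normally contains a pair $(X,Y)$ in the table. In Rows~5 and~6 the group $H\leqslant N_\Gamma(X)$ is transitive on $\langle v\rangle^L$. So $F$ has no cubic extension, by Lemma~\ref{LemRow3}.
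\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmFinite}$]
Let $(H,K)$ normally contain a pair $(X,Y)$ in the table. By Section~\ref{SecPairs}, $L$ is a union of at most three $(X,Y)$-double cosets. For large $q$ and all $g\in G$ we also have $|HgK|\geqslant|XY^{g^{-1}}|\geqslant|L|/4$. As $|G:L|\leqslant2\log_3q$, this gives~\eqref{EqnLarge}.

Suppose that the remaining assertions fail for a sequence $(G_i,H_i,K_i)$ satisfying~\eqref{EqnLarge}, with socles $L_i=\Omega_n(q_i)$ and $q_i\to\infty$. Each $H_igK_i$ is a union of at most $|G_i:L_i|^2$ translates of $(H_i\cap L_i)g(K_i\cap L_i)$. So the ultraproducts $H$ and $K$ of the groups $H_i\cap L_i$ and $K_i\cap L_i$ satisfy the hypothesis of Section~\ref{SecClosure} in setting~(II). By \L o\'s's theorem, the conclusions of Lemmas~\ref{LemFinal1}--\ref{LemFinal3} hold for $(H_i\cap L_i,K_i\cap L_i)$ for almost all $i$.

Each group in the table is perfect and has solvable quotient in its normalizer. It is therefore the last term of the derived series of $H_i\cap L_i$ or $K_i\cap L_i$, and so is normal in $H_i$ or $K_i$. In the one-dimensional case of Lemma~\ref{LemFinal1}, $R$ is the largest normal $p$-subgroup of $H_i\cap L_i$, and $H_i$ is solvable. This contradicts the choice of the sequence.
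\end{proof}

We finish with the examples showing that the hypotheses are sharp.

\begin{lemma}\label{LemSharp}
\begin{enumerate}[{\rm(a)}]
\item Let $F$ be a field of characteristic not $2$ that is not locally finite. Then the split group $L=\Omega_n(F)$ has a proper Zariski dense subgroup $H$ such that $L=HK$ for every parabolic subgroup $K$.
\item Let $q=r^2$ be odd, and let $H=\Omega_n(r)$ and $K=\Omega_{2m}^-(q)$ in $L=\Omega_n(q)$. Then $|HgK|\geqslant cq^{-1/2}|L|$ for all $g\in L$, where $c>0$ is independent of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(a), $F$ has a valuation ring $\mathfrak o\neq F$. Let $H$ be the image of $\Spin_n(\mathfrak o)$, which is proper and dense. The flag variety is projective, so its $F$-points extend to $\mathfrak o$-points. As $\mathfrak o$ is local, $H$ is transitive on these. This is the Iwasawa decomposition.

In~(b), every nonsingular vector defined over $\bbF_r$ has plus type over $\bbF_q$. Fix $\theta\in\bbF_q\setminus\bbF_r$. Each vector of minus type is then $x+\theta y$ with $x$ and $y$ linearly independent vectors over $\bbF_r$. By Witt's lemma, its orbit under $\mathrm O_n(r)$ corresponds to the set of all independent pairs with the same Gram matrix, which has $(1+o(1))r^{2n-3}$ elements. The group $H$ has index $4$ in $\mathrm O_n(r)$, and there are $(1+o(1))r^{2n-2}$ vectors of a given nonzero norm. The claim follows.
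\end{proof}

\end{document}
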